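\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\RCH}{\overline{\CH}{}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Minimal Weakly Isotropic Forms]
{Minimal weakly isotropic forms, real algebraic cycles, and the
Pythagoras number}
\author{Claude}
\date{Autonomous unpublished manuscript}

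\begin{abstract}
    Let $K$ be a real field and $w(K)$ the supremum of the
    dimensions of the minimal weakly isotropic quadratic forms over
    $K$.  We show that $w(K)$ takes every value $2,3,\dots,\infty$;
    no value above $3$ was known to occur.  We also prescribe the
    Pythagoras number along with $w(K)$, and we answer three
    questions of Archita and Becher.  The proofs rest on an
    obstruction in the cohomology of real varieties modulo algebraic
    classes.
\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

Let $K$ be a real field, that is, a field in which $-1$ is not a sum
of squares.  A nondegenerate quadratic form $\varphi$ over $K$ is
\emph{weakly isotropic} if
\begin{equation*}
    \varphi(v_1)+\dots+\varphi(v_s)=0
\end{equation*}
for some vectors $v_1,\dots,v_s$, not all zero.  It is \emph{minimal
weakly isotropic} if, in addition, none of its proper subforms is
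weakly isotropic.  Following Becher \cite{Be}, we write $w(K)$ for
the supremum of the dimensions of these minimal forms.  The
hyperbolic plane shows that $w(K)\ge 2$.

The problem is to find the possible values of $w(K)$.  An example of
Arason and Pfister \cite{AP} from 1977 yields fields with
$w(K)\ge 3$, but no field with $w(K)>3$ has been known.  Archita and
Becher ask whether one exists \cite[Question~2.11]{AB}.  They also
ask whether $w(K)\ge 3$ is possible when the Pythagoras number $p(K)$
is at most $4$, or when $I^4K$ is torsion-free
\cite[Questions~2.9 and~2.10]{AB}.  Here $p(K)$ is the least $m$ such
that each sum of squares in $K$ is a sum of $m$ squares, and $I^4K$
is the fourth power of the fundamental ideal of the Witt ring.

We answer the three questions affirmatively and determine all values
of $w$.  The forms we use are easy to describe.  A symmetric matrix
$A$ defines the form $\varphi_A(v)=v^{\mathsf T}Av$, and the sum of
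the values of $\varphi_A$ on the standard basis is $\tr A$.  So if
$A$ is invertible and has trace zero, then $\varphi_A$ is weakly
isotropic.

\begin{theorem}\label{th:main}
    Let $n\ge 2$ be an integer.
    \begin{enumerate}
        \item Let $A$ be the generic symmetric $n\times n$ matrix of
        trace zero over a real field $F$.  Then $\varphi_A$ is
        minimal weakly isotropic over the field generated over $F$
        by the entries of $A$.
        \item Let $m$ be an integer such that, for some $k\ge 1$,
        \begin{equation}\label{eq:pair}
            n\le 2^k\le m \qquad\text{or}\qquad n=m=2^k+1.
        \end{equation}
        Then there is a real field $K$ with $w(K)=n$ and $p(K)=m$.
        \item There is a real field $K$ with $w(K)=p(K)=3$ for which
        $I^4K$ is torsion-free.
    \end{enumerate}
\end{theorem}

Every real field satisfies $w(K)\le\max\{2,p(K)\}$
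(Lemma~\ref{le:wp}).  By part~(2), this bound is attained for the
Pythagoras numbers $2^k$ and $2^k+1$, and the Pythagoras number in
part~(3) is the smallest possible.  Large values of $w$ also occur
for familiar fields.  Theorem~\ref{th:ff} gives
$w(K)\ge\lfloor d/2\rfloor+1$ for each real function field $K$ in $d$
variables over $\R$ or $\Q$, and its Corollary gives a field with
$w(K)=\infty$.

Hoffmann \cite{Ho2} proved that every positive integer is the
Pythagoras number of a real field.  He used towers of function fields
of quadrics, a method that Merkurjev \cite{Me} had introduced for the
$u$-invariant.  Our fields are built by the same method, and we
control $p(K)$ essentially as Hoffmann does.  What has to be added is
a reason for a form to remain minimal all the way up such a tower.

That reason is topological.  Where $A$ has exactly one negative
eigenvalue, the corresponding eigenline defines a cohomology class
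$\ell$ of degree one.  A weakly isotropic hyperplane forces a monic
equation of degree $n-1$ for $\ell$ whose coefficients are classes of
algebraic cycles.  The use of nonalgebraic classes as obstructions is
classical in real algebraic geometry (see \cite{BD} and
\cite[Chapters~11--13]{BCR}), and the equation comes from the
cohomology of $\PP^{n-1}(\R)\times\PP^{n-1}(\R)$, as in the theorem
of Hopf and Stiefel on bilinear maps.

Section~\ref{se:forms} collects facts on quadratic forms, and
section~\ref{se:classes} sets up the obstruction.  In
section~\ref{se:cycles} we study cycles on affine quadrics, using a
theorem of Karpenko \cite{Ka}.  Most of the work is in
section~\ref{se:ext}, which shows that the obstruction survives three
kinds of field extension.  Theorem~\ref{th:main} is proved in
section~\ref{se:proof}, and the last section treats function fields.

\section{Weakly Isotropic Forms and Quadrics}\label{se:forms}

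All fields have characteristic $0$, and our notation for quadratic
forms is that of \cite{L}.  A form $\langle a_1,\dots,a_r\rangle$
over a real field is weakly isotropic if and only if
$\sum a_it_i=0$ for some sums of squares $t_i$, not all zero.

\begin{lemma}\label{le:wp}
    If $K$ is real, then $w(K)\le\max\{2,p(K)\}$.
\end{lemma}

\begin{proof}
    Assume that $p=p(K)$ is finite, and let
    $\varphi=\langle a_1,\dots,a_r\rangle$ be minimal weakly
    isotropic with $r>2$.  Then $\varphi$ contains no hyperbolic
    plane, so it is anisotropic.  Choose $t_i$ as above and write
    $t_i=\sum_{j=1}^p x_{ij}^2$.  The vectors $v_j=(x_{ij})_i$
    satisfy $\sum\varphi(v_j)=0$, so they span a weakly isotropic
    subform.  By minimality $r\le p$.
\end{proof}

For a form $\psi$ of dimension at least $3$, let $K(\psi)$ be the
function field of its projective quadric.  If $\psi$ is anisotropic,
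$i_1(\psi)\ge 1$ denotes the Witt index of $\psi$ over $K(\psi)$.  We
need three known results.

\begin{theorem}\label{th:known}
    Let $\theta$ be an anisotropic form over $K$ with
    $\dim\theta\ge 2$, and let $\psi$ be a form with
    $\dim\psi\ge 3$.
    \begin{enumerate}
        \item \textup{(\cite{Ho1})} If
        $\dim\theta\le 2^s<\dim\psi$ for some $s$, then $\theta$ is
        anisotropic over $K(\psi)$.
        \item \textup{(\cite{KM})} If $\psi$ is anisotropic and
        $\dim\theta\le\dim\psi-i_1(\psi)$, then $\theta$ is
        anisotropic over $K(\psi)$.
    \end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{AE}; see also \cite[\S 41]{EKM}}]\label{th:ae}
    If $K$ is real, the torsion subgroup of $I^4K$ is generated as
    an ideal by the forms $\langle 1,-t\rangle\otimes\pi$, where $t$
    is a nonzero sum of squares and $\pi$ is a $3$-fold Pfister
    form.
\end{theorem}

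\section{Algebraic Classes and Traceless Forms}\label{se:classes}

Varieties are integral and quasi-projective, and cohomology has
coefficients in $\F_2$.

\emph{Nonreal cycles}.  Let $X$ be an equidimensional scheme of
finite type over a field.  Call a closed subvariety of $X$
\emph{nonreal} if its function field is not real.  We let
$\RCH^i(X)$ be the quotient of the Chow group $\CH^i(X)$ by the
classes of nonreal subvarieties.

\emph{Algebraic classes}.  For a smooth variety $X$ over $\R$, Borel
and Haefliger \cite{BH} defined a cycle class map
\begin{equation*}
    \cl:\CH^i(X)\to H^i(X(\R)).
\end{equation*}
It commutes with products, pullbacks, and proper pushforwards.  (See
also \cite[\S 11.3]{BCR}.)  The classes in its image are called
\emph{algebraic}.  The real points of a nonreal subvariety lie in its
singular locus, so its class is zero.  Thus $\cl$ factors through
$\RCH^i(X)$.

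\emph{Models}.  Fix $n\ge 2$ and a symmetric $n\times n$ matrix $A$
of trace zero over some extension of $\R$.  In this section and in
section~\ref{se:ext}, the fields $K$ and their subfields are
understood to contain $\R$ and the entries of $A$.  If $K$ is
finitely generated over $\R$, a \emph{model} of $K$ is a smooth
variety $X$ with function field $K$ on which the entries of $A$ are
regular.  Consider the open set
\begin{equation*}
    \Omega_X=\{x\in X(\R)\ \vert\ A(x)\text{ has signature }
    (n-1,1)\}.
\end{equation*}
For $x\in\Omega_X$ let $L(x)\subset\R^n$ be the eigenline of the
negative eigenvalue of $A(x)$.  The map
$L:\Omega_X\to\PP^{n-1}(\R)$ is continuous.  We set $\ell=L^*h$,
where $h$ generates $H^1(\PP^{n-1}(\R))$.

\emph{Admissibility}.  The model $X$ is \emph{admissible} if there is
no equation
\begin{equation}\label{eq:rel}
    \ell^{n-1}+\alpha_1\ell^{n-2}+\dots+\alpha_{n-1}=0
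    \quad\text{in } H^{n-1}(\Omega_X)
\end{equation}
in which each $\alpha_i$ is the restriction of an algebraic class in
$H^i(X(\R))$.  A field $K$ is \emph{admissible} if each of its finite
subsets lies in a finitely generated subfield that has an admissible
model.  The union of a chain of admissible fields is admissible.  An
admissible model has $\Omega_X\neq\emptyset$.  Therefore an
admissible field is real, and $A$ is invertible over it.

\begin{lemma}\label{le:start}
    Let $X$ be a model, and suppose that
    $f:\PP^{n-1}(\R)\to\Omega_X$ is a continuous map which is
    null-homotopic in $X(\R)$ and for which $L\circ f$ is homotopic
    to the identity.  Then $X$ is admissible.
\end{lemma}

\begin{proof}
    Applying $f^*$ to \eqref{eq:rel} would give $h^{n-1}=0$.
\end{proof}

\begin{lemma}\label{le:blowup}
    Let $X$ be an admissible model.
    \begin{enumerate}
        \item If $X'$ is smooth and $g:X'\to X$ is projective and
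        birational, then $X'$ is admissible.
        \item If $U\subset X$ is open and $U(\R)=X(\R)$, then $U$ is
        admissible.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1).  We have $\Omega_{X'}=g^{-1}(\Omega_X)$, and
    $\Omega_{X'}\to\Omega_X$ is a proper map of manifolds of the
    same dimension.  Its pushforward $g_*$ satisfies $g_*1=1$ and
    sends restrictions of algebraic classes to restrictions of
    algebraic classes.  By the projection formula, an equation
    \eqref{eq:rel} on $X'$ gives one on $X$ with coefficients
    $g_*\alpha_i$.

    (2).  The restriction $\CH^i(X)\to\CH^i(U)$ is surjective.
\end{proof}

By part (1) and resolution of singularities \cite{Hi}, we may modify
an admissible model so that finitely many given rational maps to
projective spaces become morphisms.  We may also arrange that the
zeros and poles of finitely many given functions lie on a divisor
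with strict normal crossings.

\begin{proposition}\label{pr:minimal}
    If $K$ is admissible, then $\varphi_A$ is minimal weakly
    isotropic over $K$.
\end{proposition}

\begin{proof}
    The form is weakly isotropic because $\tr A=0$.  Suppose that a
    proper subform is weakly isotropic.  Then there are a nonzero
    $\xi\in K^n$ and vectors $v_1,\dots,v_s\in K^n$ with
    \begin{equation}\label{eq:hyp}
        v_1\ne 0,\qquad \xi^{\mathsf T}v_j=0\ \ (1\le j\le s),\qquad
        \sum_{j=1}^s v_j^{\mathsf T}Av_j=0.
    \end{equation}
    We may assume that $K$ has an admissible model $X$ on which
    $\xi$ defines a morphism $\xi:X\to\PP^{n-1}$.

    We claim that $\xi(x)\neq L(x)$ for all $x\in\Omega_X$.  If
    $\xi(x)=L(x)$, then $A(x)$ is positive definite on the Euclidean
    complement $\xi(x)^\perp$.  Hence $A(y)$ is positive definite on
    $\xi(y)^\perp$ for all $y$ in a neighborhood of $x$ in $X(\R)$.
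    As $X$ is smooth, this neighborhood is Zariski dense.  So it
    contains a point $y$ at which all $v_j$ are regular and
    $v_1(y)\ne 0$.  The vectors $v_j(y)$ lie in $\xi(y)^\perp$, and
    we contradict the last equation of \eqref{eq:hyp}.

    Thus $(L,\xi):\Omega_X\to\PP^{n-1}(\R)\times\PP^{n-1}(\R)$
    misses the diagonal.  The class of the diagonal is
    $\sum_{i=0}^{n-1}h^{n-1-i}\times h^i$, and it vanishes on the
    complement of the diagonal.  Therefore
    \begin{equation*}
        \sum_{i=0}^{n-1}\ell^{n-1-i}\,\xi^*(h^i)=0.
    \end{equation*}
    Each $\xi^*(h^i)$ is algebraic, being the pullback of the class
    of a linear subspace under a morphism.  This is an equation
    \eqref{eq:rel}, which is impossible.
\end{proof}

\section{Cycles on Affine Quadrics}\label{se:cycles}

To keep a field admissible we must show that few new algebraic
classes appear in an extension.  The first lemma is the usual
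d\'evissage for the Chow groups of a fibration, taken modulo nonreal
cycles.

\begin{lemma}\label{le:fib}
    Let $X$ be a variety, $g:Y\to X$ a flat morphism of finite type
    and constant relative dimension, and $j\ge 0$.  Suppose that for
    each point $x\in X$ of codimension $c\le j$, the group
    $\RCH^0(Y_x)$ is generated by $[Y_x]$ and
    \begin{equation*}
        \RCH^i(Y_x)=0\qquad\text{for } 0<i\le j-c.
    \end{equation*}
    Then $g^*:\CH^i(X)\to\RCH^i(Y)$ is surjective for $i\le j$.
\end{lemma}

\begin{proof}
    Let $W\subset Y$ be a subvariety of codimension $i\le j$, and
    let $x$ be the image of its generic point.  Then $x$ has
    codimension $c\le i$, and $W_x$ has codimension $i-c$ in $Y_x$.
    We use descending induction on $c$.

    If $c=i$, then the cycle $[W_x]$ is a multiple of $[Y_x]$ plus a
    combination of nonreal subvarieties.  Taking closures in $Y$, we
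    find that $[W]$ is a multiple of $g^*[\overline{\{x\}}]$ in
    $\RCH^i(Y)$.  If $c<i$, then $[W_x]$ is rationally equivalent in
    $Y_x$ to a combination of nonreal subvarieties.  So $[W]$ is
    rationally equivalent in $Y$ to a combination of their closures,
    which are nonreal, and of subvarieties lying over proper closed
    subsets of $\overline{\{x\}}$.  The induction hypothesis applies
    to the latter.
\end{proof}

\begin{theorem}[{\cite[Theorem~A.4]{Ka}; see also \cite{BV}}]
\label{th:karp}
    Let $\pi$ be a Pfister form over a field $\kappa$, and let
    $t\in\kappa^\times$ be such that $\pi\perp\langle -t\rangle$ is
    anisotropic.  Then the affine quadric $\pi(x)=t$ has $\CH^i=0$
    for all $i>0$.
\end{theorem}

For $m\ge 2$ and $t\in\kappa$, let $Q_m(t)\subset\A^m_\kappa$ be the
scheme defined by
\begin{equation*}
    x_1^2+\dots+x_m^2=t.
\end{equation*}

\begin{proposition}\label{pr:sphere}
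    Let $2\le 2^k\le m$, and let $Q=Q_m(t)$ for some $t\in\kappa$.
    \begin{enumerate}
        \item $\RCH^0(Q)$ is generated by $[Q]$, and $\RCH^i(Q)=0$
        for $0<i<\min\{2^k,m-1\}$.
        \item If $Q(\kappa)=\emptyset$, then $\RCH^{m-1}(Q)=0$ as
        well.
    \end{enumerate}
\end{proposition}

\begin{proof}
    We may assume that $\kappa$ is real, since otherwise every
    subvariety is nonreal.  If $t=0$, every subvariety other than
    the origin is nonreal, and we are done.  So let $t\neq 0$.  Then
    $Q$ is integral, which settles the case $i=0$.

    Suppose that $Q$ has a rational point $P$, and let $T$ be the
    intersection of $Q$ with its tangent hyperplane at $P$.
    Projection from $P$ identifies $Q\setminus T$ with an open
    subset of $\A^{m-1}$.  Hence for $i>0$ the group $\CH^i(Q)$ is
    generated by subvarieties of $T$.  On $T$ we have
    $\sum(x_j-P_j)^2=0$, so all of these except $P$ are nonreal.
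    Thus $\RCH^i(Q)=0$ for $0<i<m-1$.

    Now suppose that $Q(\kappa)=\emptyset$.  Then
    $m\times\langle 1\rangle\perp\langle -t\rangle$ is anisotropic.
    If $m=2^k$, we apply Theorem~\ref{th:karp}, and this completes
    the proof for $m=2^k$ over all fields.  If $m>2^k$, consider the
    flat projection $Q\to\A^{m-2^k}$ to the last coordinates.  Its
    fibers have the form $Q_{2^k}(t')$.  The generic fiber has no
    rational point, because anisotropy is preserved by purely
    transcendental extensions.  By the case already proved,
    Lemma~\ref{le:fib} applies with $j=2^k-1$, and (1) follows.

    Finally, the group of zero-cycles modulo rational equivalence on
    an anisotropic projective quadric is generated by any point of
    degree $2$ (\cite{Sw}, \cite[\S 71]{EKM}).  The projective
    closure of $Q$ has such a point at infinity, defined over
    $\kappa(\sqrt{-1})$.  This gives (2).
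\end{proof}

\section{Admissible Extensions}\label{se:ext}

The three extensions in the next theorem serve, in turn, to shorten a
sum of squares, to destroy the minimality of a form of dimension
greater than $n$, and to kill a torsion element of $I^4K$.

\begin{theorem}\label{th:ext}
    Let $K$ be admissible.  Then the function field of each of the
    following varieties over $K$ is admissible.
    \begin{enumerate}
        \item The quadric $Q_m(t)$, where $(n,m)$ satisfies
        \eqref{eq:pair} and $t\in K$ is a sum of squares but not a
        sum of $m$ squares.
        \item The variety of tuples $(\xi,v_1,\dots,v_N)$ in which
        $\xi$ is a nonzero linear form on $K^r$, the $v_j$ lie in
        $\ker\xi$ but not all in the radical of
        $\psi\vert_{\ker\xi}$, and
        \begin{equation*}
            \psi(v_1)+\dots+\psi(v_N)=0.
        \end{equation*}
        Here $\psi=\langle a_1,\dots,a_r\rangle$ with $r>n$; we
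        assume that $\sum a_it_i=0$, where $t_i$ is a nonzero sum of
        $s_i$ squares; and $N$ is a power of $2$ with
        $N\ge s_1+\dots+s_r$.
        \item When $n=3$, the affine quadric $\pi(x)=t$, where $\pi$
        is a $3$-fold Pfister form, $t$ is a nonzero sum of squares,
        and $\pi\perp\langle -t\rangle$ is anisotropic.
    \end{enumerate}
\end{theorem}

We prepare the proof with three lemmas.  The first splits the task
into an algebraic part and a topological part.

\begin{lemma}\label{le:descent}
    Let $X$ be an admissible model and $g:Y\to X$ a dominant
    morphism from a smooth variety.  Suppose that
    \begin{enumerate}
        \item[(a)] $g^*:\CH^i(X)\to\RCH^i(Y)$ is surjective for
        $i\le n-1$, and
        \item[(b)] $g^*:H^{n-1}(\Omega_X)\to H^{n-1}(\Omega_Y)$ is
        injective.
    \end{enumerate}
    Then $Y$ is an admissible model of its function field.
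\end{lemma}

\begin{proof}
    By (a), the coefficients of an equation \eqref{eq:rel} on $Y$
    are pullbacks of algebraic classes on $X$.  By (b), these
    classes satisfy \eqref{eq:rel} on $X$.
\end{proof}

\begin{lemma}\label{le:inj}
    Let $X$ be a model, $S\to\Omega_X$ the sphere bundle of a real
    vector bundle of rank $r\ge n$, and $C\subset S$ a closed subset
    with semialgebraic fibers $C_x$.  Suppose that for each
    $j\ge 0$, the points $x$ with $H^j(C_x)\ne 0$ lie in a Zariski
    closed subset of $X$ of codimension greater than $j+n-r$.  Then
    \begin{equation*}
        H^{n-1}(\Omega_X)\to H^{n-1}(S\setminus C)
    \end{equation*}
    is injective.
\end{lemma}

\begin{proof}
    The Gysin sequence shows that
    $H^{n-1}(\Omega_X)\to H^{n-1}(S)$ is injective, as $n-1<r$.  It
    remains to prove that $H^{n-1}(S,S\setminus C)=0$.  Let
    $d=\dim X$, so that $S$ is a manifold of dimension $d+r-1$.  By
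    Alexander duality, our group is dual to the compactly supported
    cohomology group $H_c^{d+r-n}(C)$.

    The projection $\rho:C\to\Omega_X$ is proper.  Hence the sheaf
    $R^j\rho_*\F_2$ has stalks $H^j(C_x)$, and there is a Leray
    spectral sequence
    \begin{equation*}
        H^i_c(\Omega_X,R^j\rho_*\F_2)\Longrightarrow H_c^{i+j}(C).
    \end{equation*}
    (For these facts see \cite{Iv}.)  By hypothesis,
    $R^j\rho_*\F_2$ is supported on a closed semialgebraic subset of
    $\Omega_X$ of dimension less than $d+r-n-j$.  So all terms with
    $i+j=d+r-n$ vanish.
\end{proof}

A real quadratic form, possibly degenerate, is called
\emph{indefinite} if it takes both positive and negative values.

\begin{lemma}\label{le:cone}
    Let $q$ be an indefinite form on $\R^r$ of signature $(a,b)$.
    Let $C$ be the set of linear forms $\xi$ of length $1$ such that
    $q\vert_{\ker\xi}$ is not indefinite.  Then $C$ is a circle if
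    $a=b=1$, is empty if $a,b\ge 2$, and is a disjoint union of two
    closed balls otherwise.
\end{lemma}

\begin{proof}
    If $\xi$ is nonzero on the radical of $q$, then $\ker\xi$ maps
    onto the quotient of $\R^r$ by the radical, and $\xi\notin C$.
    So we may assume that $q$ is nondegenerate.  A hyperplane meets
    every plane nontrivially.  Hence it contains a vector with $q>0$
    if $a\ge 2$, and one with $q<0$ if $b\ge 2$.  This settles the
    case $a,b\ge 2$.  If $a=b=1$, every hyperplane is a line and $C$
    is the whole circle.  In the remaining case we may assume that
    $q=-y_0^2+y_1^2+\dots+y_a^2$ with $a\ge 2$.  Then $\xi\in C$ if
    and only if $q\ge 0$ on $\ker\xi$, that is, if and only if
    $\xi_0^2\ge\xi_1^2+\dots+\xi_a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
    Each variety is geometrically integral.  A finite subset of its
    function field is defined over a finitely generated subfield of
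    $K$.  We may enlarge this subfield so that it has an admissible
    model and contains all the data, including representations of
    $t$ and the $t_i$ as sums of squares.  The hypotheses hold over
    this subfield.  We may therefore assume that $K$ itself has an
    admissible model $X$.

    We use the following construction in all three cases.  Let
    $t=g_1^2+\dots+g_s^2\neq 0$.  After modifying $X$, the map
    $(g_1:\dots:g_s)$ is a morphism.  The pullback $\Lc$ of
    $\Oc(1)$ is then generated by the $s$ sections $g_j\sigma$, for
    a suitable rational section $\sigma$.  The section
    \begin{equation*}
        \tau=t\sigma^2=\sum_j(g_j\sigma)^2
    \end{equation*}
    of $\Lc^{\otimes 2}$ is positive at every real point.  By
    Lemma~\ref{le:blowup}(2) we may remove its zeros from $X$.  We
    call $(\Lc,\tau)$ the pair attached to $t$.

    (1).  Let $(\Lc,\tau)$ be attached to $t$, and define
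    $Y\subset\Lc^{\oplus m}$ by $\sum x_j^2=\tau$.  Then $Y\to X$ is
    smooth, its fibers have the form $Q_m(t')$, and its generic
    fiber is $Q_m(t)$, which has no rational point.

    Let $k$ be as in \eqref{eq:pair}.  In both alternatives we have
    \begin{equation*}
        n-2<\min\{2^k,m-1\},
    \end{equation*}
    and the number $n-1$ is either less than this minimum or equal
    to $m-1$.  By Proposition~\ref{pr:sphere}, Lemma~\ref{le:fib}
    applies with $j=n-1$.  This is condition (a) of
    Lemma~\ref{le:descent}.  Moreover, $\Omega_Y$ is the sphere
    bundle of a vector bundle of rank $m\ge n$ on $\Omega_X$.  So
    (b) follows from Lemma~\ref{le:inj} with $C=\emptyset$.

    (2).  Let $(\Lc_i,\tau_i)$ be attached to $t_i$.  We may assume
    that $(a_1t_1:\dots:a_rt_r)$ is a morphism on $X$.  It is given
    by nonzero sections $\beta_1,\dots,\beta_r$ of a line bundle
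    $\Mc$ which have no common zero and satisfy $\sum\beta_i=0$.
    The bundle $\Vc=\bigoplus\Lc_i$ is generated by $N$ global
    sections, and it carries the $\Mc$-valued quadratic form
    \begin{equation*}
        q(x_1,\dots,x_r)=\sum_{i=1}^r\beta_i\,x_i^2/\tau_i.
    \end{equation*}
    At the generic point $q$ is similar to $\psi$.  At each real
    point it is indefinite, since there the $\beta_i$ have sum zero
    and do not all vanish.

    Let $B$ be the complement of the zero section in the dual bundle
    $\Vc^*$, and let $H$ be the vector bundle on $B$ with fiber
    $\ker\xi$ at $\xi$.  Define $Y\subset H^{\oplus N}$ by the
    conditions that $\sum q(v_j)=0$ and that not all $v_j$ lie in
    the radical of $q\vert_H$.  Then $Y\to B$ is smooth, and the
    generic fiber of $Y\to X$ is the variety in the statement.

    We verify (a).  Note that $N\ge r\ge n+1$, so that $N\ge 4$.
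    Let $b$ be a point of $B$.  If $q\vert_H$ is zero at $b$, then
    $Y_b$ is empty.  Otherwise, split off a nondegenerate line from
    $q\vert_H$ at $b$.  We see that $Y_b$ is open in an integral
    hypersurface $T$ with an equation
    \begin{equation*}
        x_1^2+\dots+x_N^2=f(y),\qquad y\in\A^{N(r-2)}.
    \end{equation*}
    The projection $T\to\A^{N(r-2)}$ is flat, with fibers of the
    form $Q_N(t')$.  By Proposition~\ref{pr:sphere}(1) and
    Lemma~\ref{le:fib}, we have $\RCH^i(T)=0$ for $0<i\le N-2$.  The
    same then holds for $Y_b$.  Since $N-2\ge n-1$, a second
    application of Lemma~\ref{le:fib} shows that
    $\CH^i(B)\to\RCH^i(Y)$ is surjective for $i\le n-1$.  As $B$ is
    open in a vector bundle over $X$, the map
    $\CH^i(X)\to\CH^i(B)$ is surjective too, and (a) follows.

    We verify (b).  Let $\Gamma\subset\Omega_B$ be the open set on
    which $q\vert_H$ is indefinite.  It is homotopy equivalent over
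    $\Omega_X$ to $S\setminus C$, where $S$ is the sphere bundle of
    $\Vc^*$ and the fibers of $C$ are those of Lemma~\ref{le:cone}.
    Thus $H^j(C_x)=0$ for $j\ge 2$, and $H^1(C_x)\neq 0$ only where
    $q$ has rank $2$.  Since $r\ge 3$, these points lie on the
    divisor $\beta_1\cdots\beta_r=0$.  As $j+n-r\le j-1$,
    Lemma~\ref{le:inj} shows that
    $H^{n-1}(\Omega_X)\to H^{n-1}(\Gamma)$ is injective.  It now
    suffices to find a continuous section of $Y(\R)\to B(\R)$ over
    $\Gamma$.

    Consider the positive definite symmetric tensors
    $\Theta\in H\otimes H$ whose contraction
    $\langle q,\Theta\rangle$ with $q$ is zero.  In each fiber they
    form a convex set.  Near any point of $\Gamma$ there are
    continuous positive definite tensors $\Theta_+$ and $\Theta_-$
    whose contractions with $q$ have opposite signs, and a positive
    combination of them has contraction zero.  A partition of unity
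    therefore gives a continuous positive definite $\Theta$ on all
    of $\Gamma$ with $\langle q,\Theta\rangle=0$.  Give $H$ the
    Euclidean metric dual to $\Theta$.

    As a topological bundle on $\Gamma$, $H$ is a direct summand of
    the pullback of $\Vc$.  So there is a surjection $u$ onto $H$
    from the trivial bundle $\R^N$.  Replacing $u$ by
    $(uu^*)^{-1/2}u$, we get $uu^*=1$.  The images $v_j$ of the
    standard basis vectors then span $H$ and satisfy
    $\sum v_j\otimes v_j=\Theta$.  Hence
    \begin{equation*}
        \sum_j q(v_j)=\langle q,\Theta\rangle=0,
    \end{equation*}
    and the $v_j$ do not all lie in the radical of $q\vert_H$.  They
    define the required section.

    (3).  Write $\pi=\bigotimes_{i=1}^3\langle 1,a_i\rangle$, and
    put $a_I=\prod_{i\in I}a_i$ for $I\subset\{1,2,3\}$.  We may
    assume that the divisors of the $a_i$ are supported on a divisor
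    $D$ with strict normal crossings.  Write $\dv(a_I)=D_I-2E_I$
    with $D_I$ reduced and effective.  Then $a_I$ defines a section
    $\gamma_I$ of $\Oc(2E_I)$ whose divisor is $D_I$.  Let
    $(\Lc,\tau)$ be attached to $t$, and on the bundle
    $\Vc=\bigoplus_I\Lc(-E_I)$ of rank $8$ consider the form
    \begin{equation*}
        q=\sum_I\gamma_I\,x_I^2/\tau.
    \end{equation*}
    The variety $Y\subset\Vc$ defined by $q=1$ is smooth over $X$,
    with generic fiber $\pi(x)=t$.

    Let $x\in X$ lie on exactly $s$ components of $D$, so that $s$
    is at most the codimension of $x$.  We have $\gamma_I(x)\neq 0$
    if and only if $a_I$ has even order along these components.
    Such $I$ form a subgroup of $(\Z/2\Z)^3$ of order at least
    $2^{3-s}$, and on this subgroup the square class of
    $\gamma_I(x)$ depends multiplicatively on $I$.  So the
    nondegenerate part of $q$ at $x$ is $\tau(x)^{-1}\pi_x$ for a
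    Pfister form $\pi_x$ of dimension at least $2^{3-s}$.  The fiber
    $Y_x$ is the product of an affine space with the quadric
    $\pi_x=\tau(x)$.

    If $x$ has codimension at most $2$, then $\dim\pi_x\ge 2$ and
    $Y_x$ is integral.  If $x$ has codimension $1$, then
    $\dim\pi_x\ge 4$.  A smooth projective quadric of dimension at
    least $3$ has its Picard group generated by a hyperplane
    section, so $\CH^1(Y_x)=0$.  At the generic point,
    $\CH^1(Y_x)=\CH^2(Y_x)=0$ by Theorem~\ref{th:karp}.
    Lemma~\ref{le:fib} with $j=2$ now gives (a).

    Radial projection identifies $\Omega_Y$ with $S\setminus C$,
    where $S$ is the sphere bundle of $\Vc$ and $C$ is defined by
    $q\le 0$.  Suppose that $q$ has $a$ positive coefficients at
    $x\in\Omega_X$.  Shrinking the corresponding coordinates
    retracts $C_x$ onto a sphere of dimension $7-a$, which is empty
    if $a=8$.  At least half of the coefficients of a Pfister form
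    over $\R$ are positive.  Hence $a\ge 1$ always, $a\ge 2$ if
    $s\le 1$, and $a\ge 4$ if $s=0$.  It follows that
    $H^j(C_x)=0$ for $j\ge 7$, that $H^6(C_x)\ne 0$ only where two
    components of $D$ meet, and that $H^5(C_x)\ne 0$ only on $D$.
    Here $j+n-r=j-5$, so Lemma~\ref{le:inj} gives (b).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Let $A$ be the generic symmetric $n\times n$ matrix of trace zero
over $\R$, and let $X$ be the affine space of all such matrices.  For
$z\in\PP^{n-1}(\R)$, let $P_z$ be the orthogonal projection onto the
line $z$, and set
\begin{equation*}
    f(z)=1-nP_z.
\end{equation*}
This matrix has eigenvalue $1-n$ on $z$ and eigenvalue $1$ on
$z^\perp$.  Thus $f(z)\in\Omega_X$ and $L(f(z))=z$.  Since $X(\R)$ is
contractible, $X$ is admissible by Lemma~\ref{le:start}.  For the
same reason $X\times\A^s$ is admissible for every $s$.

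Proposition~\ref{pr:minimal} now proves part (1) for $F=\R$.  Suppose
that part (1) fails for some real field $F$.  After clearing
denominators, \eqref{eq:hyp} has a solution in which $\xi\ne 0$ and
the $v_j$ are vectors of polynomials over $F$.  Their coefficients
solve a finite system of polynomial equations and inequations defined
over $\Q$.  By Tarski's principle, applied to a real closure of $F$,
the system has a solution in $\R$.  This contradicts the case $F=\R$.

For parts (2) and (3), start with the admissible field
$K_0=\R(X)(y_1,\dots,y_{m-1})$, taking $n=m=3$ in part (3).  By
Cassels' theorem \cite[Chapter~IX, \S 2]{L}, the element
$t_0=1+y_1^2+\dots+y_{m-1}^2$ is not a sum of $m-1$ squares in $K_0$.
So the $m$-dimensional form
\begin{equation*}
    \theta=(m-1)\times\langle 1\rangle\perp\langle -t_0\rangle
\end{equation*}
is anisotropic.  Let $\mathcal C$ be the class of admissible
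extensions of $K_0$ over which $\theta$ is anisotropic.  It is closed
under unions of chains.  For $E\in\mathcal C$ we can perform each of
the following operations within $\mathcal C$.

(A) \emph{Make a given sum of squares $t$ a sum of $m$ squares}.  If
it is not one already, then
$\psi=m\times\langle 1\rangle\perp\langle -t\rangle$ is anisotropic.
By Theorem~\ref{th:ext}(1), the field $E(\psi)$ is admissible and
hence real.  At any ordering of $E(\psi)$ the form $\psi$ has only
one negative coefficient, so $i_1(\psi)=1$.  By
Theorem~\ref{th:known}(2), $E(\psi)\in\mathcal C$.

(B) \emph{Give a weakly isotropic form
$\psi=\langle a_1,\dots,a_r\rangle$ with $r>n$ a weakly isotropic
proper subform}.  Choose sums of squares $t_i$, not all zero, with
$\sum a_it_i=0$.  If some $t_i$ is zero, there is nothing to do.
Otherwise let $E'$ be the admissible field of
Theorem~\ref{th:ext}(2), with $N\ge m$.  The restriction $\psi'$ of
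$\psi$ to the generic hyperplane $\ker\xi$ is nondegenerate, and it
is weakly isotropic over $E'$.  The extension $E(\xi)/E$ is purely
transcendental, and so is $E'/E(\xi)(N\times\psi')$.  Since
$\dim\theta\le N<\dim(N\times\psi')$, Theorem~\ref{th:known}(1) shows
that $E'\in\mathcal C$.

(C) \emph{If $n=m=3$, make a given form
$\langle 1,-t\rangle\otimes\pi$ of Theorem~\ref{th:ae} hyperbolic}.
A Pfister form is hyperbolic once it is isotropic.  So we may assume
that $\psi=\pi\perp\langle -t\rangle$ is anisotropic, and pass to
$E(\psi)$.  This field lies in $\mathcal C$ by
Theorems~\ref{th:ext}(3) and~\ref{th:known}(1).

Suppose that $K_i\in\mathcal C$ has been constructed.  Well-order the
sums of squares and the forms over $K_i$ to which these operations
apply.  Treat them one after another, taking unions at limit
ordinals, and call the resulting field $K_{i+1}$.  Then
$K=\bigcup_iK_i$ belongs to $\mathcal C$, and in particular it is
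real.

By (A) we have $p(K)\le m$, and equality holds because $\theta$ is
anisotropic over $K$.  A weakly isotropic form over $K$ is defined
and weakly isotropic over some $K_i$.  So (B) gives $w(K)\le n$, and
equality holds by Proposition~\ref{pr:minimal}.  If $n=m=3$, then
$I^4K$ is torsion-free by (C) and Theorem~\ref{th:ae}. \qed

\begin{remark}
    Lemma~\ref{le:wp} and Theorem~\ref{th:main} do not decide every
    pair of integers $(w(K),p(K))=(n,m)$.  They leave open the pairs
    with $2^k<n\le m<2^{k+1}$, other than $n=m=2^k+1$.  The proof
    uses \eqref{eq:pair}, beyond the inequality $n\le m$, only
    through the range of codimensions in
    Proposition~\ref{pr:sphere}.  If $\RCH^i(Q_m(t))$ vanishes for
    all $0<i<m-1$, then all pairs with $2\le n\le m$ occur.
\end{remark}

\section{The Invariant $w$ of Function Fields}

The generic matrix involves about $n^2/2$ variables.  However,
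Lemma~\ref{le:start} only asks for enough room to hold a copy of
$\PP^{n-1}(\R)$, and this gives a linear bound.

\begin{theorem}\label{th:ff}
    Let $K$ be a real field and $d\ge 2$.  Suppose that $K$ is
    finitely generated of transcendence degree $d$ over $\R$ or over
    $\Q$, or that $K=F(x_1,\dots,x_d)$ for some field $F$.  Then $K$
    has a minimal weakly isotropic form of dimension $n$ whenever
    $2\le n\le d/2+1$.  In particular,
    \begin{equation*}
        w(K)\ge\lfloor d/2\rfloor+1.
    \end{equation*}
\end{theorem}

\begin{proof}
    Suppose first that $K=\R(X)$ for a smooth affine variety $X$ of
    dimension $d$.  By the Artin--Lang theorem, $X$ has a real
    point.  Choose regular functions $x_1,\dots,x_d$ that map a
    neighborhood $U\subset X(\R)$ of this point homeomorphically
    onto an open ball in $\R^d$.  Since $d\ge 2(n-1)$, Whitney's
    theorem \cite{Wh} provides an embedding
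    $f:\PP^{n-1}(\R)\to U$.  By the Weierstrass approximation
    theorem, there is a symmetric matrix $A$ of trace zero, with
    entries in $\Q[x_1,\dots,x_d]$, such that $A(f(z))$ is uniformly
    as close as we wish to $1-nP_z$.  For a close enough
    approximation, $f$ maps into $\Omega_X$ and $L\circ f$ is
    homotopic to the identity.  As $U$ is contractible,
    Lemma~\ref{le:start} and Proposition~\ref{pr:minimal} show that
    $\varphi_A$ is minimal weakly isotropic over $K$.

    Next let $K=\Q(X_0)$, with $X_0$ smooth and affine over $\Q$.
    Again $X_0(\R)\neq\emptyset$.  Let $X$ be a component of
    $(X_0)_\R$ that has a real point, and run the same argument with
    the $x_i$ chosen in $\Q[X_0]$.  The form $\varphi_A$ is defined
    and weakly isotropic over $K$.  It is minimal over
    $\R(X)\supset K$, and hence over $K$.

    Finally, for $K=F(x_1,\dots,x_d)$, take the matrix $A$ obtained
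    from $X=\A^d$ with its standard coordinates.  Its entries have
    rational coefficients, so minimality passes from $\R$ to $F$ by
    Tarski's principle, as in section~\ref{se:proof}.
\end{proof}

\begin{corollary*}
    If $F$ is a real field, then $w(F(x_1,x_2,\dots))=\infty$.  The
    values of $w$ on real fields are therefore exactly
    $2,3,4,\dots$ and $\infty$.
\end{corollary*}

\begin{proof}
    For each $d$, apply Theorem~\ref{th:ff} over the base field
    $F(x_{d+1},x_{d+2},\dots)$.  The finite values are supplied by
    Theorem~\ref{th:main}(2).
\end{proof}

\end{document}
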